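\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newcommand{\Ex}{{\mathbb{E}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Gil}{\mathrm{Gil}}
\newcommand{\CC}{{\mathsf C}}
\newcommand{\GG}{{\mathsf G}}
\newcommand{\proof}[1]{\medskip\noindent{\bf #1.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{The price of short routes in spatial transportation networks with sublinear link-costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Equal amounts of traffic travel between all pairs of $n$ cities in a convex region of area $n$, and a link of length $\ell$ carrying flow $f$ costs $\ell f^\beta$, where $0<\beta<1$. Aldous estimated the minimum cost when routes may exceed straight-line distance by only $o(n^{1/2})$ on average. We find the minimum cost as a function of the permitted mean excess $\Delta$. Under a mild separation assumption we determine its order of magnitude for every $\Delta\ge0$. For well-distributed cities and $n^{-3/2}\ll\Delta\ll n^{1/2}$ we show that it is asymptotically equal to
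\[ \cost(\mbox{Gilbert network})+\kappa(\beta)\,I^{2-\beta}\,n\,\Delta^{\beta-1}. \]
Here the Gilbert network is the unconstrained optimum, $\kappa(\beta)$ is a universal constant, and $I$ is the chord power integral of order $4/(2-\beta)$ of the region, rescaled to unit area. In particular, for $\beta<\frac12$ the constraint is asymptotically free exactly when $\Delta\gg n^{\beta/(2-2\beta)}$. At $\beta=\frac23$ the leading term does not depend on the shape of the region.
\end{abstract}

\section{Introduction}
\label{sec-intro}
A planner who has to connect given cities has two conflicting aims. Bundling traffic onto a few links saves money, but it forces travellers to make detours. We determine the rate of exchange between the two in a model of Aldous \cite{Ald}, which is a special case of a problem of Gilbert \cite{Gil}.

Let $K\subset\R^2$ be a compact convex set of area $1$; in \cite{Ald} it is the unit square. Let $\bx^n=\{x_1,\dots,x_n\}$ be a configuration of \emph{cities} in $n^{1/2}K$. A \emph{network} assigns to each ordered pair of cities a polygonal \emph{route}, of length $\ell(x_i,x_j)$, which carries flow of volume $n^{-3/2}$. Routes may merge and separate anywhere. Write $\ell(e)$ for the length of a link $e$ and $f(e)$ for its total flow, counting both directions. For fixed $0<\beta<1$ put
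\[ \cost=\sum_e\ell(e)f^\beta(e),\qquad
\mathrm{excess}=n^{-2}\sum_{i,j}\bigl(\ell(x_i,x_j)-|x_i-x_j|\bigr). \]
The cheapest network is the \emph{Gilbert network} $\Gil(\bx^n)$. Aldous calls a sequence of networks \emph{modestly efficient} if the excess is $o(n^{1/2})$. Put
\[ g_n=n^{1-\beta/2}\quad(\beta<\tfrac12),\qquad
g_n=n^{3/4}\log n\quad(\beta=\tfrac12),\qquad
g_n=n^{(1+\beta)/2}\quad(\beta>\tfrac12). \]
Theorem 1 of \cite{Ald} says the following, under regularity assumptions. For $\beta<\frac12$, the cheapest modestly efficient networks cost $\Theta(g_n)$. For $\beta=\frac12$ the order is between $n^{3/4}$ and $g_n$. For $\beta>\frac12$ the Gilbert network costs $\Theta(g_n)$, and modest efficiency multiplies this by a factor that must tend to infinity but may do so arbitrarily slowly. The theorem does not relate that factor to the excess achieved, nor does it identify any constants. So we ask:
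\begin{quote}
What is $\cost_n(\Delta)$, the infimum of the costs of networks on $\bx^n$ whose excess is at most $\Delta$?
\end{quote}

\begin{Theorem}
\label{T1}
Fix $0<\beta<1$. The following hold uniformly in $0\le\Delta\le\infty$.
\\ (a) For every configuration,
\[ \cost_n(\Delta)=O\bigl(g_n+n\max(\Delta,n^{-3/2})^{\beta-1}\bigr). \]
The network can be chosen so that every route exceeds straight-line distance by at most $\Delta$.
\\ (b) Under assumption (A1) below,
\[ \cost_n(\Delta)=\Theta\bigl(g_n+n\max(\Delta,n^{-3/2})^{\beta-1}\bigr). \]
\end{Theorem}

Our main result sharpens this to an asymptotic equality. Put $u_\theta=(\cos\theta,\sin\theta)$ and $v_\theta=(-\sin\theta,\cos\theta)$. Let $(\theta,p)\in[0,\pi)\times\R$ denote the line $\{pv_\theta+tu_\theta:t\in\R\}$, and let $L(\theta,p)$ be the length of its intersection with $K$. Define
\[ \tau=\frac4{2-\beta},\qquad I=I_\tau(K)=\iint L(\theta,p)^\tau\,dp\,d\theta . \]

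\begin{Theorem}
\label{T2}
For each $0<\beta<1$ there is a constant $0<\kappa(\beta)<\infty$, depending only on $\beta$, with the following property. Under assumptions (A2) and (A3) below, if $n^{3/2}\Delta_n\to\infty$ and $n^{-1/2}\Delta_n\to0$, then
\[ \cost_n(\Delta_n)=(1+o(1))\Bigl[\cost(\Gil(\bx^n))+\kappa(\beta)\,I^{2-\beta}\,n\,\Delta_n^{\beta-1}\Bigr]. \]
\end{Theorem}
The constant is given by the variational formula (\ref{kappa}). The assumptions are these.
\begin{itemize}
\item[(A1)] For some $\delta>0$ and all large $n$, there are at least $\delta n$ cities at mutual distances at least $\delta$.
\item[(A2)] The empirical distribution of the points $n^{-1/2}x_i$ converges weakly to the uniform distribution on $K$.
\item[(A3)] $\displaystyle\lim_{r\downarrow0}\ \limsup_{n\to\infty}\ n^{-3/2}\sum_{0<|x_i-x_j|\le rn^{1/2}}|x_i-x_j|^{-1}=0$.
\end{itemize}
Assumption (A1) follows from the one Aldous uses for $\beta\le\frac12$, and (A2) is the one he uses for $\beta>\frac12$. Assumption (A3) rules out heavy clumping. All three hold for $n$ points of a square lattice of mesh $1-o(1)$. They also hold almost surely for $x_i=n^{1/2}U_i$ with $U_1,U_2,\dots$ independent and uniform on $K$; for (A3) use the strong law for $U$-statistics.

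Under these assumptions the two theorems, with the monotonicity of $\cost_n(\cdot)$, have the following consequences.

\smallskip\noindent
{\bf Case $0<\beta\le\frac12$.} We have $\cost_n(\Delta_n)/\cost(\Gil(\bx^n))\to1$ if and only if $\Delta_n/\Delta_n^*\to\infty$, where
\[ \Delta_n^*=n^{\beta/(2-2\beta)}\quad(\beta<\tfrac12),\qquad
\Delta_n^*=n^{1/2}/\log^2n\quad(\beta=\tfrac12). \]
So modest efficiency does not change even the leading constant of the cost.

\smallskip\noindent
{\bf Case $\frac12<\beta<1$.} The second term in Theorem \ref{T2} dominates. Aldous's unspecified factor is of exact order $(n^{1/2}/\Delta_n)^{1-\beta}$ throughout that range of $\Delta_n$.

\smallskip
Section \ref{sec-upper} contains the constructions and section \ref{sec-lower} the lower bounds. Section \ref{sec-shape} discusses the dependence on $K$.

\subsection{Related work and methods}
\label{sec-related}
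The closest earlier work is \cite{Ald}. The order $g_n$ of the unconstrained cost is from that paper, apart from the logarithm in the lower bound at $\beta=\frac12$, for which we include a short potential estimate. Our contribution is the term $n\Delta^{\beta-1}$, its constant, and the fact that the two costs simply add.

When cost means total length ($\beta=0$), Aldous and Kendall \cite{AK} obtained excess $O(\log n)$ with length $O(n)$. They also proved a lower bound by playing the near-straightness of routes against the spread of their directions, an idea that we use too. For worst-case stretch $1+\eps$, the optimal ratio of the length of a planar Steiner spanner to that of the minimum spanning tree is $\Theta(1/\eps)$ \cite{LS,BT}. Bhowmick, Milenkovi\'c and Solomon \cite{BMS} recently determined, up to logarithms, the trade-off between average stretch and number of edges. None of these results charges for flow.

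Concave flow costs are the subject of branched transport \cite{BCM}, where prescribing the source-destination pairs gives the ``who goes where'' problem. For single-commodity transport between two parallel plates, Brancolini and Wirth \cite{BW} found the order of the optimal energy when the cost is nearly linear. A functional combining a Dirichlet energy with a concave branching cost, as ours in section \ref{sec-kappa} does, arises in superconductivity \cite{CGOS}.

Several tools are borrowed. The lattices of section \ref{sec-hier} are an anisotropic version of Aldous's hierarchical lattice, with proportions like those in Solomon's shallow-light trees \cite{Sol} and in \cite{BW}. Sampling demands, and concentrating demand on a random representative, are familiar from buy-at-bulk algorithms \cite{GKR}. The second-moment counts of cities in strips follow Kaufman's argument for projections \cite{Kau}.

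\section{The construction}
\label{sec-upper}
The networks for Theorem \ref{T2} are assembled in section \ref{sec-build} from the ingredients of sections \ref{sec-hier}--\ref{sec-kappa}. Theorem \ref{T1}(a) needs only the first ingredient.

\subsection{Conventions}
From now on we divide lengths and flows by $n^{1/2}$, and hence costs by $n^{(1+\beta)/2}$. The cities lie in $K$, and each of the $n^2$ ordered pairs has \emph{weight} $n^{-2}$; diagonal pairs get one-point routes. The permitted excess is $\eps=n^{-1/2}\Delta$. Write $\CC(\eps)$ for the infimal cost, and $\GG=\CC(\infty)$. Define the increasing subadditive function
\[ \Phi(N)=N^{1/2-\beta}\quad(\beta<\tfrac12),\qquad 1+\log N\quad(\beta=\tfrac12),\qquad 1\quad(\beta>\tfrac12). \]
The theorems now read
\begin{align}
\CC(\eps)&=\Theta\bigl(\Phi(n)+\max(\eps,n^{-2})^{\beta-1}\bigr),\label{goal1}\\
\CC(\eps)&=(1+o(1))\bigl[\GG+\kappa I^{2-\beta}\eps^{\beta-1}\bigr]\qquad(\eps\to0,\ n^2\eps\to\infty).\label{goal2}
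\end{align}
The letter $C$ denotes constants depending only on $\beta$ and $K$, and in section \ref{sec-order} also on $\delta$.

A \emph{traffic} is a finite family of weighted polygonal paths. Its flow $f(z)$ is the total weight of the paths containing $z$. Its cost is $\int f^\beta$, where such integrals are with respect to length. Its \emph{load} is the weighted sum of the path lengths. The excess $\exc(\gamma)$ of a path $\gamma$ is its length minus the distance between its ends. We use four elementary facts.
\begin{itemize}
\item[(F1)] Superposing or concatenating traffics costs at most the sum of their costs, because $f^\beta$ is subadditive.
\item[(F2)] A traffic carried by a set of length $\ell$ costs at most $\ell^{1-\beta}(\mbox{load})^\beta$, by H\"older's inequality.
\item[(F3)] Erasing loops increases neither the cost nor the length of any path. The same holds for nearest-point projection onto a square, which is $1$-Lipschitz. So we may assume that the routes of any given network are simple and lie in a fixed square $Q$ whose interior contains $K$.
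\item[(F4)] If $g$ is piecewise linear with mean slope $b$, then the excess of its graph is at most $\frac12\int(g'-b)^2$. The two quantities are asymptotically equal as $\sup|g'|\to0$. This is Taylor's formula for $\sqrt{1+y^2}$. Replacing $b$ by another number can only increase the integral.
\end{itemize}

\subsection{Hierarchical routing on anisotropic lattices}
\label{sec-hier}
\begin{Lemma}
\label{Lhier}
Let $0<\eps\le1$ and $0<h\le\diam\,Q$, and let $X\subset Q$ have at most $N$ points. Take weighted pairs of points of $X$, of total weight $m$, each pair at distance at most $h$. The pairs can be joined by paths, each of excess at most $C\eps h^{\beta/2}$, at total cost at most
\[ Cm^\beta\bigl(\eps^{\beta-1}h^{\beta/2}+\Phi(N)\bigr). \]
\end{Lemma}

\proof{Proof}
By superposing two constructions with the axes interchanged, we may assume that each pair spans a segment with slope in $[-1,1]$. For $k\in\Z$ put
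\[ r_k=2^{-k},\qquad e_k=\eps r_k^{\beta/2},\qquad w_k=\min\bigl(r_k,(r_ke_k)^{1/2}\bigr). \]
Then $w_k/2\le w_{k+1}\le w_k$ and $w_k^2/r_k=\min(r_k,e_k)$. The \emph{level-$k$ lattice} is $r_k\Z\times w_k\Z$.

Take a pair $x,x'$ with abscissae $s<t$. Let $k_0$ be the least $k$ with $r_k\le(t-s)/8$. For $k\ge k_0$, let $p_k$ be a level-$k$ lattice point with abscissa in $[s+2r_k,s+3r_k)$ and within vertical distance $w_k$ of the segment $xx'$. Define $p'_k$ symmetrically near $x'$. Fix $k_1$, common to all pairs, that exceeds every $k_0$ and satisfies $r_{k_1}^{-2}\ge N$. Use the path
\[ x,\ p_{k_1},\ \dots,\ p_{k_0},\ p'_{k_0},\ \dots,\ p'_{k_1},\ x' . \]
Give level $k$ to the links $p_{k+1}p_k$ and $p'_kp'_{k+1}$, level $k_0$ to the middle link, and level $k_1$ to the two end links.

A level-$k$ link has horizontal extent between $r_k/2$ and $12r_k$, and its ends are within vertical distance $w_k$ of the segment. So it contributes at most $4w_k^2/r_k\le4e_k$ to the integral in (F4). The path has at most three links of each level, and only levels with $r_k\le h$ occur. This gives the bound on the excess.

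All level-$k$ links lie within distance $Cr_k$ of $X$. They can therefore be grouped into $O(\min(N,r_k^{-2}))$ discs of radius $O(r_k)$. Each disc contains $O(r_k/w_k)$ lattice points of levels $k$ and $k+1$, and so $O(r_k^2/w_k^2)$ links between such points. The $O(Nr_{k_1}/w_{k_1})$ end links do not change the order of this count. Hence the level-$k$ links have total length
\[ O\bigl(\min(Nr_k^2,1)\,r_k/w_k^2\bigr)=O\bigl(\min(Nr_k,r_k^{-1})+e_k^{-1}\bigr). \]
Their load is $O(mr_k)$. By (F2) they cost at most
\[ Cm^\beta\Bigl(\min(N^{1-\beta}r_k,\ r_k^{2\beta-1})+\eps^{\beta-1}r_k^{\beta(1+\beta)/2}\Bigr). \]
Sum over $r_k\le h$, splitting the sum of the first terms at $r_k=N^{-1/2}$.
\qed

\proof{Proof of Theorem \ref{T1}(a)}
For $\eps\ge n^{-2}$, apply Lemma \ref{Lhier} to the cities, with $\min(1,\eps/C)$ in place of $\eps$. For $\eps<n^{-2}$, join each pair by a straight link, at total cost $O(n^{2-2\beta})$.
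\qed

\subsection{Access networks}
The next lemma separates the local part of an arbitrary network from its long-distance part. We use it in both bounds of Theorem \ref{T2}.

\begin{Lemma}
\label{Laccess}
Fix $0<\eta<1$, and let $\eps$ be sufficiently small in terms of $\eta$ and $\beta$. Take any network, with flow $f$, and put $S=\int f^\beta+\eps^{\beta-1}$. There are a set $H\subset Q$ of \emph{hubs} with $\Phi(\#H)\le\eta S$ and an \emph{access traffic} with the following properties.
\\ (i) Each pair $(x,x')$ of cities receives either a complete path from $x$ to $x'$, or two paths joining $x$ and $x'$ to hubs $\hat x$ and $\hat x'$.
\\ (ii) The load is at most $6\eta\eps$.
\\ (iii) The cost is at most $\int_{\{f\le\eps^{3/2}\}}f^\beta+5\eta^\beta S$.
\end{Lemma}

\proof{Proof}
Put $N=\lceil(S/(\eta\eps))^{1/(1-\beta)}\rceil$. Then $N^{\beta-1}S\le\eta\eps$, and $N\ge\eps^{-2}$ because $S\ge\eps^{\beta-1}$. Let $U$ be the union of the routes of $N$ independent uniformly random pairs. A point $z$ lies outside $U$ with probability $(1-f(z))^N$. We have
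\[ 1-(1-f)^N\le(Nf)^\beta,\qquad f(1-f)^N\le N^{\beta-1}f^\beta . \]
So by Markov's inequality there is a realization for which, simultaneously,
\[ \mathrm{length}(U)\le4N^\beta S,\qquad \int_{U^c}f\le4N^{\beta-1}S,\qquad
\int_{U^c\cap\{f>\eps^{3/2}\}}f^\beta\le4e^{-N\eps^{3/2}}S . \]
The last bound is at most $\eta^\beta S$ for small $\eps$.

Put $\rho=\eta N^{\beta-1}S$. In each of the at most $N$ components of $U$, take a maximal set of points at mutual distances at least $\rho$, measured along $U$. These are the hubs, and $\#H\le N+2\,\mathrm{length}(U)/\rho\le9N/\eta$. Since $1/\eps\le S^{1/(1-\beta)}$, we have $N=O(S^{(2-\beta)/(1-\beta)^2})$ for fixed $\eta$. Since $(2-\beta)(\frac12-\beta)<(1-\beta)^2$, it follows that $\Phi(\#H)=o(S)$ as $S\to\infty$. Hence $\Phi(\#H)\le\eta S$ for small $\eps$.

Keep in full each route that misses $U$. Follow every other route from each of its ends until it first meets $U$, and then walk along $U$ for distance at most $\rho$ to a hub. The retained parts of the routes have flow at most $f1_{U^c}$ almost everywhere. The walks have load at most $2\rho\le2\eta\eps$, and by (F2) they cost at most $(4N^\beta S)^{1-\beta}(2\rho)^\beta\le4\eta^\beta S$. This proves (ii) and (iii).
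\qed

\subsection{Tubes}
\label{sec-tubes}
We sort pairs of cities by the line through them. Let $D\subset\R^2\times\R^2$ be the set of pairs
\[ \bigl((s,a+bs),\ (t,a+bt)\bigr),\qquad 0\le s<t<1,\quad(a,b)\in[0,1)^2 . \]
Let $\nu=2(t-s)\,ds\,dt\,da\,db$. This is twice Lebesgue measure on $D$, the factor $2$ accounting for the two directions of travel, and $\nu(D)=\frac13$.

A \emph{window} is a closed rectangle $W\subset(0,\pi)\times\R$ together with a nondegenerate interval $[t_W,t_W+L_W]$. We require $pv_\theta+tu_\theta$ to lie in the interior of $K$ whenever $(\theta,p)\in W$ and $t$ is in the interval. Write $|W|$ for the area of $W$. The ends of a chord depend continuously on its line, as long as the line meets the interior of $K$. Also $\iint L^3\,dp\,d\theta=3$ by Crofton's formula \cite{San}. So for each $\eta>0$ there is a finite family of disjoint windows with
\begin{equation}
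\label{windows}
\sum_W|W|L_W^3\ge3-\eta,\qquad I-\eta\le J:=\sum_W|W|L_W^\tau\le I .
\end{equation}

Give each window a \emph{width} $w_W=\Theta(\eps^{1/2})$. For $i,j\in\Z$ put $\theta_i=i\arctan(w_W/L_W)$ and
\[ \Lambda(t,y)=(t_W+L_Wt)\,u_{\theta_i}+w_W(j+y)\,v_{\theta_i}. \]
The images under $\Lambda$ of the lines $y=a+bt$, $(a,b)\in[0,1)^2$, form a set of lines. For fixed $i$ and varying $j$, these sets partition the lines with direction in $[\theta_i,\theta_{i+1})$. Each set has diameter $O(w_W)$ and measure $(1+o(1))w_W^2/L_W$. Those contained in $W$ are called \emph{tubes}. Thus
\begin{equation}
\label{count}
\mbox{$W$ contains $(1+o(1))|W|L_W/w_W^2$ tubes.}
\end{equation}
For a tube $T$ we write $\Lambda_T,L_T,w_T$, dropping the subscript when it is clear. For small $\eps$ we have $\Lambda_T([0,1]\times[0,2])\subset K$.

A pair of cities \emph{belongs to} $T$ if, in one of its two orders, it lies in $\Lambda_TD$. No pair belongs to two tubes. Pulling the weights of these pairs back by $\Lambda_T$ gives a measure $\nu_T$ on $D$. If the cities were spread continuously over $K$, then $\nu_T$ would equal $(L_Tw_T)^2\nu$. In particular $\sum_T(L_Tw_T)^2\nu(D)\le1$.

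\begin{Lemma}
\label{Ltubes}
Assume (A2), (A3), $\eps\to0$ and $n^2\eps\to\infty$. For every bounded Riemann integrable function $\phi$ on $D$,
\[ \sum_T\Bigl|\int\phi\,d\nu_T-(L_Tw_T)^2\int\phi\,d\nu\Bigr|\to0 . \]
\end{Lemma}

\proof{Proof}
It is enough to treat one window. Let $\mu_n$ be the empirical distribution of the cities, and let $\zeta_n$ be $\mu_n$ minus the uniform distribution on $K$. Fix $\ell>0$ and let $\omega=\Theta(\eps^{1/2})$. Let $R(z,\theta)$ be the $\ell\times\omega$ rectangle centred at $z$ whose side $\ell$ has direction $\theta$. We first show that
\begin{equation}
\label{var}
\omega^{-2}\int_0^\pi\!\!\int_{\R^2}\zeta_n(R(z,\theta))^2\,dz\,d\theta\to0 .
\end{equation}
The left side equals $\iint k_\omega(x-x')\,d\zeta_n(x)\,d\zeta_n(x')$, where
\[ k_\omega(x)=\omega^{-2}\int_0^\pi(\ell-|x\cdot u_\theta|)_+\,(\omega-|x\cdot v_\theta|)_+\,d\theta
\le\frac{\pi\ell}{\max(|x|,\omega)} . \]
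For each $r>0$, $k_\omega(x)\to(\ell-|x|)_+/|x|$ uniformly on $|x|\ge r$. Split the double integral using a continuous cutoff between distances $r$ and $2r$. The far part tends to $0$ by (A2). The near part is bounded by a constant times
\[ r+\frac1{n\omega}+n^{-2}\sum_{0<|x_i-x_j|\le2r}|x_i-x_j|^{-1}. \]
Letting $n\to\infty$ and then $r\to0$ proves (\ref{var}), by (A3).

Next fix an axis-parallel rectangle $R_0\subset[0,1]\times[0,2]$. The rectangles $\Lambda_TR_0$ are congruent, with centres $z_T$ and directions $\theta_T$, say. For $0<\chi<1$, let $R^\pm(z,\theta)$ be the rectangles of this shape scaled by $1\pm\chi$. If $c=c(\chi)>0$ is small enough, then
\[ R^-(z,\theta)\subset\Lambda_TR_0\subset R^+(z,\theta) \]
for all $(z,\theta)$ in the set
\[ \bigl\{|(z-z_T)\cdot u_{\theta_T}|\le c,\quad|(z-z_T)\cdot v_{\theta_T}|\le cw,\quad|\theta-\theta_T|\le cw\bigr\}. \]
These sets have measure $8c^3w^2$, and for small $c$ they are disjoint as $T$ varies. On the set attached to $T$,
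\[ |\zeta_n(\Lambda_TR_0)|\le|\zeta_n(R^+(z,\theta))|+|\zeta_n(R^-(z,\theta))|+4\chi Lw . \]
Square, average over the set, and sum over $T$. By (\ref{count}) and (\ref{var}) we get $\sum_T\zeta_n(\Lambda_TR_0)^2\le O(\chi^2)+o(1)$. As $\chi$ is arbitrary, this sum tends to $0$.

Since $\sum_T(Lw)^2=O(1)$, the Cauchy--Schwarz inequality now gives, for any two such rectangles,
\[ \sum_T\bigl|\mu_n(\Lambda_TR_0)\,\mu_n(\Lambda_TR_1)-(Lw)^2\,\mathrm{area}(R_0)\,\mathrm{area}(R_1)\bigr|\to0 . \]
Finally, extend $\phi$ by zero and approximate it from above and below by linear combinations of indicators of products $R_0\times R_1$.
\qed

\subsection{The constant $\kappa$}
\label{sec-kappa}
Let $0<h<\frac12$. An \emph{$h$-scheme} consists of finitely many disjoint Jordan measurable sets $D_c\subset D$, each with a continuous piecewise linear function $g_c$ on an interval $[s_c,t_c]$, $s_c<t_c$. We call $g_c$ a \emph{trunk}. We require that
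\begin{itemize}
\item every pair in $D$ with $t-s>h$ lies in some $D_c$;
\item every pair in the closure of $D_c$ satisfies $s<s_c\le s+h$ and $t-h\le t_c<t$.
\end{itemize}
Given a pair in $D_c$, extend $g_c$ by two straight segments to a function $g$ on $[s,t]$ whose graph joins the two points. The \emph{energy} of the pair is $E=\frac12\int_s^t(g'-b)^2$. Put $E=0$ outside $\bigcup_cD_c$. Then $E$ is bounded and Riemann integrable. Define
\[ A=\int_0^1\sum_y\Bigl(\sum_{c:\,g_c(t)=y}\nu(D_c)\Bigr)^\beta dt,\qquad B=\int_DE\,d\nu . \]
So $A$ is the cost of the trunks, and $B$ is the quadratic approximation to the excess. Schemes exist, as one sees by giving a straight trunk to each cell of a fine partition. Also $B>0$, since a pair has zero energy in $D_c$ only if its line contains the trunk. Put
\begin{equation}
\label{kappa}
\kappa_h=\inf_{h\text{-schemes}}AB^{1-\beta},\qquad\kappa(\beta)=\sup_h\kappa_h=\lim_{h\downarrow0}\kappa_h .
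\end{equation}
We show in section \ref{sec-finish} that $0<\kappa<\infty$.

\subsection{Construction of the networks}
\label{sec-build}
Assume the hypotheses of Theorem \ref{T2}, and that $\kappa<\infty$. Fix a small $\eta>0$ and put $h=\eta^{2/\beta}$. Choose an $h$-scheme with $AB^{1-\beta}\le\kappa+\eta$, and windows satisfying (\ref{windows}). Define the widths by
\begin{equation}
\label{widths}
w_W^2=\frac{\eps L_W^{\tau-2}}{BJ}.
\end{equation}
Apply Lemma \ref{Laccess} to a network of cost at most $\GG+1$, so that $S\le\GG+1+\eps^{\beta-1}$. Pairs that receive a complete path keep it. Every other pair $(x,x')$ uses its access paths and still has to get from $\hat x$ to $\hat x'$. Call such a pair \emph{regular} if it belongs to a tube $T$ and its access paths have total length at most $h$.

\smallskip
(i) A regular pair whose position in $D$ lies in $D_c$ uses the image under $\Lambda_T$ of the trunk $g_c$. Its two hubs are joined to the corresponding ends of that trunk by \emph{connectors}.

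(ii) For a regular pair in no $D_c$ we have $t-s\le h$. Its hubs are joined to each other by a connector.

(iii) The hubs of each remaining pair are joined to each other.

\smallskip\noindent
The connectors in (i) and (ii) join points at distance at most $Ch$. We route them by one application of Lemma \ref{Lhier}, and we route the pairs in (iii) by a second application.

\subsection{Analysis of the networks}
\emph{Trunks.} Put $d_{T,c}=|\nu_T(D_c)-(Lw)^2\nu(D_c)|$. The trunks in $T$ have slopes $o(1)$ relative to the axis of $T$. So they cost at most
\[ (1+o(1))\,L\Bigl[(Lw)^{2\beta}A+\sum_cd_{T,c}^{\,\beta}\Bigr]. \]
There are $O(1/\eps)$ tubes, so H\"older's inequality and Lemma \ref{Ltubes} give $\sum_{T,c}d_{T,c}^{\,\beta}=o(\eps^{\beta-1})$. By (\ref{count}), (\ref{widths}) and the identity $4-\tau(1-\beta)=\tau$, the total cost of the trunks is at most
\[ A\sum_W|W|L_W^{2+2\beta}w_W^{2\beta-2}+o(\eps^{\beta-1})
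=\bigl(AB^{1-\beta}J^{2-\beta}+o(1)\bigr)\eps^{\beta-1}. \]

\emph{Connectors and remaining pairs.} The endpoints in Lemma \ref{Lhier} are hubs or ends of trunks. Their number $N$ satisfies $\Phi(N)\le\eta S+\Phi(O(1/\eps))\le2\eta S$ for large $n$. The connectors have total weight at most $2$, and $h^{\beta/2}=\eta$. So they cost at most $C\eta S$, and each has excess at most $C\eta\eps$.

By Lemma \ref{Ltubes}, (\ref{windows}) and (\ref{count}), the pairs belonging to no tube have weight at most $\eta/3+o(1)$. The pairs whose access paths are longer than $h$ have weight at most $6\eta\eps/h=o(1)$. So stage (iii) costs at most $C\eta^\beta S$, and its paths have total weighted excess at most $C\eta\eps$.

\emph{Excess.} Consider a pair in (i). The path that goes straight from one city to the trunk, along the trunk, and straight to the other city has excess at most $(w^2/L)E$, by (F4). By the triangle inequality, the actual route is longer than this by at most twice its access length plus the excess of its connectors. For all other pairs the same comparison holds with the segment $xx'$. By Lemma \ref{Ltubes},
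\[ \sum_T\frac{w^2}L\int E\,d\nu_T=B\sum_W|W|L_W^2w_W^2+o(\eps)=(1+o(1))\eps . \]
With Lemma \ref{Laccess}(ii), the excess of the network is at most $(1+C\eta)\eps$ for large $n$.

The access traffic costs at most $\GG+1+5\eta^\beta S$. So the whole network costs at most $\GG+\kappa I^{2-\beta}\eps^{\beta-1}+C\eta^\beta S$. Replace $\eps$ by $\eps/(1+C\eta)$ and let $\eta\to0$ after $n\to\infty$. We obtain
\begin{equation}
\label{upper}
\CC(\eps)\le\GG+\kappa I^{2-\beta}\eps^{\beta-1}+o(\GG+\eps^{\beta-1}).
\end{equation}

\section{The lower bound}
\label{sec-lower}
The exponent has a simple explanation. A route with excess $\eps$ stays, in both position and direction, within about $\eps^{1/2}$ of its straight line. Lines form a two-dimensional family, so only a fraction of order $\eps$ of the pairs can share a typical link. The cost per unit of load is then of order $\eps^{\beta-1}$.

The next lemma makes the first step precise. Distance between lines is Euclidean distance in the coordinates $(\theta,p)$, with $(\theta+\pi,p)$ identified with $(\theta,-p)$.

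\begin{Lemma}
\label{Lgeom}
Let a polygonal path join two distinct points of $K$ with excess $e$, and let $e^{1/2}\le\varphi\le1$, $\varphi>0$. Outside a part of length at most $5e/\varphi^2$, the tangent line of the path is within distance $C\varphi$ of the line through its ends.
\end{Lemma}

\proof{Proof}
Let $\vartheta\in[0,\pi]$ be the angle between the direction of the path and its chord. Then $e=\int(1-\cos\vartheta)\ge\int\vartheta^2/5$, so $\vartheta>\varphi$ on length at most $5e/\varphi^2$. The path lies in an ellipse whose foci are its ends and whose minor axis is $O(e^{1/2})$. So it stays in a bounded region and within $O(\varphi)$ of the line through its ends.
\qed

\subsection{The order of magnitude}
\label{sec-order}
We prove Theorem \ref{T1}(b) by bounding the cost below by each of the two terms in (\ref{goal1}). Let $X_0$ be the set of cities provided by (A1), and let $\mu$ give mass $1/n$ to each of them. By packing, a disc of radius $r\ge n^{-1/2}$ has $\mu$-mass at most $Cr^2$. For a disc centred at a point of $X_0$, with its centre removed, this holds for every $r>0$.

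\smallskip
\emph{The term $\Phi(n)$.} Put $P(r)=\max(r,n^{-1/2})^{2\beta-2}$. For $r\ge n^{-1/2}$, the routes through $z$ that start at a point of $X_0$ within distance $r$ of $z$ have weight at most $\min(f(z),Cr^2)$. Summing over the routes through $z$ that start at some $x\in X_0$ gives
\[ \sum n^{-2}P(|z-x|)\le(2-2\beta)\int_0^\infty r^{2\beta-3}\min(f(z),Cr^2)\,dr\le Cf^\beta(z). \]
Integrate this over $z$. For a small constant $r_0$, the pairs from $X_0$ at distance at least $r_0$ have weight at least $\delta^2/2$. Along the route of each such pair, $P(|z-x|)$ has integral at least $\int_0^{r_0}P(r)\,dr=\Theta(\Phi(n))$. So the cost is $\Omega(\Phi(n))$.

\smallskip
\emph{The term $\max(\eps,n^{-2})^{\beta-1}$.} Put $w=M\max(\eps^{1/2},n^{-1})$, where the constant $M\ge1$ is chosen below. We may assume that $w$ is less than a small constant, since otherwise the previous bound suffices.

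For each direction in $w\Z\cap[0,\pi)$, partition the plane into strips $\sigma$ of width $w$. In all, $O(w^{-2})$ strips meet $K$. Two points of $K$ at distance $d$ lie together in at most $C/\max(d,w)$ strips. So the packing bound gives, for all $r>0$,
\begin{equation}
\label{strips}
\sum_\sigma(\mu\otimes\mu)\{(x,x')\in\sigma^2:|x-x'|\le r\}\le C\Bigl(r+\frac1{nw}\Bigr)\le C\Bigl(r+\frac1M\Bigr).
\end{equation}
In particular $\sum_\sigma\mu(\sigma)^2\le C_1$, with $C_1$ independent of $M$.

Call a strip \emph{sparse} if $\mu(\sigma)\le C_1w/\delta$. The masses of all the strips sum to at least $3\delta/w$, and those of the non-sparse strips sum to at most $\delta/w$. By Cauchy--Schwarz, $\sum_{\sigma\text{ sparse}}\mu(\sigma)^2\ge c_1$ for a constant $c_1>0$ independent of $M$.

Fix $r$ and $M$ so that the right side of (\ref{strips}) is at most $c_1/2$. Let $\Pi$ be the set of pairs from $X_0$ at distance more than $r$ that lie together in a sparse strip. Each such pair lies in at most $C/r$ strips, so $\Pi$ has weight at least a constant $c_2>0$.

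Now take a network with excess at most $\eps\le w^2$. By Markov's inequality, pairs in $\Pi$ of weight at least $c_2/2$ have routes with excess at most $2w^2/c_2$. Apply Lemma \ref{Lgeom} with $\varphi$ a large constant times $w$. Each of these routes has a part of length at least $r/2$ on which the tangent line is within $Cw$ of the line through the pair. Let $f_0\le f$ be the flow of these parts, so that $\int f_0\ge rc_2/4$.

Suppose that a pair contributes to $f_0(z)$, where $z$ is not a junction. Its two points are at distance more than $r$, so any strip containing both has its axis within $Cw$ of their line. That axis is then within $Cw$ of the tangent line at $z$. Only $O(1)$ strips have this property, and each sparse one contains pairs of weight $O(w^2)$. Hence $f_0\le Cw^2$ almost everywhere, and
\[ \int f^\beta\ge(Cw^2)^{\beta-1}\int f_0=\Omega\bigl(\max(\eps,n^{-2})^{\beta-1}\bigr). \]
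This completes the proof of Theorem \ref{T1}.
\qed

\subsection{The cost of the heavily used links}
\begin{Proposition}
\label{Pheavy}
Assume (A2), (A3), $\eps\to0$ and $n^2\eps\to\infty$, and fix $0<h<\frac12$. Uniformly over networks with excess at most $\eps$, with $S=\int f^\beta+\eps^{\beta-1}$,
\[ \int_{\{f>\eps^{3/2}\}}f^\beta\ge\kappa_hI^{2-\beta}\eps^{\beta-1}-o(S). \]
\end{Proposition}

We extract a random $h$-scheme from the routes in each tube. Then we show that different tubes gain almost nothing by sharing links.

\proof{Proof}
\emph{Step 1: cells.} Fix $0<\eta<\frac13$ and windows satisfying (\ref{windows}), and put $L_0=\min_WL_W$. Choose an integer $M\ge6/h$ such that $k/(k-4)\le1+\eta$ for all $k>hM-1$. Choose $\lambda>0$ with $8M\lambda^2\le\eta L_0$. Let $q$ be a large integer, to be chosen last, and give every window the width $w=q\lambda\eps^{1/2}$.

Divide $[0,1)^2$ into $q^2$ equal half-open squares $Y$. For $0\le i<j<M$, the \emph{cell} $c=(i,j,Y)$ is
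\[ D_c=\{\,i\le Ms<i+1,\quad j\le Mt<j+1,\quad(a,b)\in Y\,\}. \]
Its \emph{nominal weight} in a tube $T$ is
\[ m_{T,c}=(Lw)^2\nu(D_c)=2(j-i)M^{-3}L^2\lambda^2\eps\ \ge\ m:=2M^{-3}L_0^2\lambda^2\eps . \]
It matters that $m$ does not depend on $q$. Put
\[ \psi(f)=\min(f^\beta,\ m^{\beta-1}f). \]
This function is increasing, concave and subadditive.

Call $T$ \emph{good} if $|\nu_T(D_c)-m_{T,c}|\le\eta m_{T,c}$ for every cell $c$. By Lemma \ref{Ltubes}, all but a fraction $o(1)$ of the tubes are good. From now on we consider only good tubes, and only the routes of pairs that lie in their cells. We orient each such route in the direction of increasing $t$.

\smallskip
\emph{Step 2: turning routes into graphs.} Put $\xi=\eps^{1/4}$. Let $\gamma$ be a route from $x$ to $x'$, and let $u$ be the unit vector from $x$ towards $x'$. We construct a path $\tilde\gamma$ from $x-\xi u$ to $x'$, with $\exc(\tilde\gamma)\le\exc(\gamma)$, whose direction is everywhere within angle $\arccos(1-\xi)$ of $u$. If $\exc(\gamma)>\xi^2$, take the straight segment. Such routes have total weight at most $\eps^{1/2}$.

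Otherwise we use the rising sun argument. Prefix $\gamma$ by the segment from $x-\xi u$ to $x$, and parametrize by arc length $\sigma\ge-\xi$. The function $e(\sigma)=\sigma-(\gamma(\sigma)-x)\cdot u$ is nondecreasing, vanishes for $\sigma\le0$, and ends at $\exc(\gamma)$. Put $F(\sigma)=e(\sigma)-\xi\sigma$, and let $Z$ be the set of $\sigma$ such that $F(\sigma')\le F(\sigma)$ for all $\sigma'\ge\sigma$.

The set $Z$ is a finite union of closed intervals and points. It contains both ends of the parameter interval, because $F(-\xi)=\xi^2\ge\exc(\gamma)$. At the two ends of each gap of $Z$, the function $F$ takes equal values. So the gaps have total length at most $\exc(\gamma)/\xi\le\xi$. For $\sigma<\sigma'$ in $Z$ we have
\[ (\gamma(\sigma')-\gamma(\sigma))\cdot u\ge(1-\xi)(\sigma'-\sigma). \]
Replacing the arc over each gap by its chord therefore gives the required $\tilde\gamma$. It lies on $\gamma$ except for a part of length at most $2\xi$.

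Each $\tilde\gamma$ is a graph over the axis of its tube, with slopes that are uniformly $o(1)$. Let $f_T$ be the flow of the routes of $T$, and $\tilde f_T$ the flow of the modified routes. Then
\begin{equation}
\label{new}
\sum_T\int(\tilde f_T-f_T)_+=o(1).
\end{equation}

\smallskip
\emph{Step 3: a random scheme in each tube.} Call the cell $c=(i,j,Y)$ \emph{long} if $j-i>hM-1$. The long cells cover all pairs with $t-s>h$. For a long cell put $c^+=(i+2,j-2,Y)$. Choose a route $\gamma_c$ uniformly at random among the routes of $T$ in the cell $c^+$, and let the trunk $g_c$ be $\Lambda_T^{-1}\tilde\gamma_c$. For large $n$, every pair in the closure of $D_c$ has both $s_c-s$ and $t-t_c$ in $[1/(2M),3/M]$. So this is an $h$-scheme. Write $A_T,B_T$ for its cost and energy, and put
\[ a_T=L(Lw)^{2\beta}A_T,\qquad b_T=Lw^4B_T . \]
By (\ref{kappa}), $a_Tb_T^{1-\beta}\ge\kappa_hL^{2+\beta}w^{4-2\beta}$. Take the $(2-\beta)$th root, sum over $T$, and apply H\"older's inequality. By (\ref{count}), $\sum_TL^{(2+\beta)/(2-\beta)}w^2=(1+o(1))J$. So
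\begin{equation}
\label{holder}
\Bigl(\sum_T\Ex a_T\Bigr)\Bigl(\sum_T\Ex b_T\Bigr)^{1-\beta}\ge(1-o(1))\,\kappa_hJ^{2-\beta}.
\end{equation}

Give the path $\tilde\gamma_c$ the weight $m_{T,c}$. By goodness and the choice of $M$,
\[ m_{T,c}\le\frac{1+\eta}{1-\eta}\,\nu_T(D_{c^+})\le(1+3\eta)\,\nu_T(D_{c^+}). \]
The map $c\mapsto c^+$ is injective. Hence the expected weight given to any route is at most $1+3\eta$ times its original weight.

Let $F_T$ be the flow of the weighted paths $\tilde\gamma_c$ in $T$. Then $\Ex F_T\le(1+3\eta)\tilde f_T$. Since $F_T$ is either $0$ or at least $m$, we have $F_T^\beta=\psi(F_T)$. By Jensen's inequality,
\begin{equation}
\label{aT}
\Ex a_T\le\Ex\int F_T^\beta\le(1+3\eta)\int\psi(\tilde f_T).
\end{equation}

To bound $b_T$, take a pair in $D_c$ and work in unscaled orthogonal coordinates aligned with the tube. There its energy is $(w^2/L)E$. By (F4), we may bound this by measuring slopes relative to the chord of $\tilde\gamma_c$. The trunk then contributes at most $(1+o(1))\exc(\gamma_c)$. The two points of the pair are within transverse distance $2w/q=2\lambda\eps^{1/2}$ of the line of that chord. Each of the two added segments has axial extent at least $L/(2M)$. So together these segments contribute at most $8M\lambda^2\eps/L\le\eta\eps$.

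Integrate against $(Lw)^2\nu$, take expectations, and sum over $T$. The network has excess at most $\eps$, so for large $n$
\begin{equation}
\label{bT}
\sum_T\Ex b_T\le(1+o(1))(1+3\eta)\eps+\eta\eps\le(1+5\eta)\eps .
\end{equation}

\smallskip
\emph{Step 4: different tubes share little.} At almost every point $z$ of the network there is a tangent line, and this line lies in at most one tube. Call $z$ \emph{foreign} to every other tube. Since $\psi(f_T)\le\psi(f)$ and $\psi(f_T)\le m^{\beta-1}f_T$,
\begin{equation}
\label{share}
\sum_T\int\psi(f_T)\le\int\psi(f)+m^{\beta-1}\sum_T\int_{\{z\text{ foreign to }T\}}f_T .
\end{equation}
We claim that the last sum is $O(q^{-1/2})+o(1)$. Here and in the rest of this step, constants may depend on the windows and on $\lambda$, but not on $q$.

Set aside the routes with excess more than $q^{1/2}\eps$. Also set aside those whose square $Y$ comes within $q^{-1/2}$ of the boundary of $[0,1]^2$. By Markov's inequality and goodness, these routes have total weight $O(q^{-1/2})$. So their load is at most $O(q^{-1/2})+\eps$.

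For any other route, the line through its ends is at distance $\Omega(wq^{-1/2})=\Omega(q^{1/2}\eps^{1/2})$ from the complement of its tube. Apply Lemma \ref{Lgeom} with $\varphi$ a small constant times $q^{1/2}\eps^{1/2}$. This is allowed for large $q$, because $\exc(\gamma)^{1/2}\le q^{1/4}\eps^{1/2}$. The lemma shows that the foreign part of the route has length $O(q^{1/2}\eps/(q\eps))=O(q^{-1/2})$. This proves the claim.

\smallskip
\emph{Step 5: conclusion.} Recall that $m/\eps$ is a constant independent of $q$. By (\ref{new}), (\ref{share}) and the claim, we can fix $q$ so that, for large $n$,
\[ \sum_T\int\psi(\tilde f_T)\le\int\psi(f)+\eta\eps^{\beta-1}. \]
Combining this with (\ref{holder}), (\ref{aT}) and (\ref{bT}) gives
\[ \int\psi(f)\ge\Bigl(\frac{\kappa_h(I-\eta)^{2-\beta}}{(1+3\eta)(1+5\eta)^{1-\beta}}-\eta-o(1)\Bigr)\eps^{\beta-1}. \]
Where $f\le\eps^{3/2}$ we have $\psi(f)\le(\eps^{3/2}/m)^{1-\beta}f^\beta=o(1)f^\beta$. Elsewhere we use $\psi(f)\le f^\beta$. Since $\eta$ is arbitrary, the proposition follows.
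\qed

\subsection{Completing the proof of Theorem \ref{T2}}
\label{sec-finish}
Take any network with excess at most $\eps$, and apply Lemma \ref{Laccess} to it. Join the hubs of each pair by Lemma \ref{Lhier}, with $1$ in place of $\eps$. The result is a network on the cities, so
\[ \GG\le\int_{\{f\le\eps^{3/2}\}}f^\beta+5\eta^\beta S+C(1+\eta S). \]
Here $\eta$ is arbitrary and $S\to\infty$. Adding the bound of Proposition \ref{Pheavy} gives
\[ \int f^\beta\ge\GG+\kappa_hI^{2-\beta}\eps^{\beta-1}-o\Bigl(\int f^\beta+\eps^{\beta-1}\Bigr). \]
Hence, for every $h$,
\begin{equation}
\label{lower}
\CC(\eps)\ge\GG+\kappa_hI^{2-\beta}\eps^{\beta-1}-o(\GG+\eps^{\beta-1}).
\end{equation}

To see that $0<\kappa<\infty$, take lattice configurations in the unit square and $\eps=1/n$. Theorem \ref{T1} gives $\CC(\eps)=\Theta(\eps^{\beta-1})$ and $\GG=O(\Phi(n))=o(\eps^{\beta-1})$. Then (\ref{lower}) bounds $\kappa_h$ uniformly in $h$, so $\kappa<\infty$. Now (\ref{upper}) applies, and it shows that $\kappa>0$.

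For general configurations, let $h\downarrow0$ in (\ref{lower}) and combine the result with (\ref{upper}). This gives (\ref{goal2}).
\qed

\noindent{\bf Remark.} Assumption (A3) and the condition $n^2\eps\to\infty$ were used only to control the near part of the double integral in Lemma \ref{Ltubes}. If $\eps\to0$ slowly enough, depending on the configurations, then (A2) controls that part by a diagonal argument. So for such $\eps$, Theorem \ref{T2} holds under Aldous's equidistribution assumption alone.

\section{The shape of the region}
\label{sec-shape}
The region enters the second term of Theorem \ref{T2} only through $I_\tau(K)$. Describing two points by their line and their positions $s,t$ on it gives $dx\,dx'=|t-s|\,ds\,dt\,dp\,d\theta$. Hence
\[ I_\tau(K)=\frac{\tau(\tau-1)}2\int_K\int_K|x-x'|^{\tau-3}\,dx\,dx' . \]
The exponent $\tau-3$ changes sign at $\beta=\frac23$. By the Riesz rearrangement inequality, among sets of given area the disc maximizes the double integral of a decreasing function of distance. This recovers classical inequalities for chord power integrals \cite{San}, and it shows how the price of short routes varies among convex regions of equal area. For $\beta<\frac23$ the disc is the most expensive region, and for $\beta>\frac23$ it is the cheapest. At $\beta=\frac23$ we have $I=3$ for every $K$, so under the hypotheses of Theorem \ref{T2}
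\[ \cost_n(\Delta_n)=(1+o(1))\,3^{4/3}\,\kappa(\tfrac23)\,n\,\Delta_n^{-1/3}, \]
whatever the shape.

We do not know $\kappa(\beta)$ in closed form. When $\Delta=O(n^{-3/2})$, or when $\beta>\frac12$ and $\Delta=\Omega(n^{1/2})$, Theorem \ref{T1} gives the order of the cost but we have not determined its leading constant.

\begin{thebibliography}{99}
\bibitem{Ald} D.J. Aldous. Optimal spatial transportation networks where link costs are sublinear in link capacity. \emph{J. Stat. Mech.} (2008), P03006. arXiv:0803.2037.

\bibitem{AK} D.J. Aldous and W.S. Kendall. Short-length routes in low-cost networks via Poisson line patterns. \emph{Adv. in Appl. Probab.} 40 (2008), 1--21.

\bibitem{BCM} M. Bernot, V. Caselles and J.-M. Morel. \emph{Optimal Transportation Networks: Models and Theory}. Lecture Notes in Math. 1955, Springer, 2009.

\bibitem{BT} S. Bhore and C.D. T\'oth. Euclidean Steiner spanners: light and sparse. arXiv:2206.09648.

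\bibitem{BMS} K. Bhowmick, L. Milenkovi\'c and S. Solomon. Euclidean spanners with near-optimal average stretch. arXiv:2612.42195.

\bibitem{BW} A. Brancolini and B. Wirth. Optimal micropatterns in transport networks. arXiv:1511.08467.

\bibitem{CGOS} S. Conti, M. Goldman, F. Otto and S. Serfaty. A branched transport limit of the Ginzburg--Landau functional. arXiv:1704.02764.

\bibitem{Gil} E.N. Gilbert. Minimum cost communication networks. \emph{Bell System Tech. J.} 46 (1967), 2209--2227.

\bibitem{GKR} A. Gupta, A. Kumar and T. Roughgarden. Simpler and better approximation algorithms for network design. \emph{Proc. 35th ACM STOC} (2003), 365--372.

\bibitem{Kau} R. Kaufman. On Hausdorff dimension of projections. \emph{Mathematika} 15 (1968), 153--155.

\bibitem{LS} H. Le and S. Solomon. Truly optimal Euclidean spanners. arXiv:1904.12042.

\bibitem{San} L.A. Santal\'o. \emph{Integral Geometry and Geometric Probability}. Addison-Wesley, 1976.

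\bibitem{Sol} S. Solomon. Euclidean Steiner shallow-light trees. \emph{J. Comput. Geom.} 6 (2015), 113--139.
\end{thebibliography}
\end{document}
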